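\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{continuation}{Continuation of Example~\ref{ex}}
\numberwithin{equation}{section}

\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\ab}{\av\bv}
\newcommand{\cd}{\cv\dv}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}

\title{Morse inequalities for the cd-index of tori and other manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound each coefficient of the $\cd$-index of a regular subdivision of a
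manifold from below by an explicit linear form in the Betti numbers.
It follows that the non-negativity given by the Ehrenborg--Readdy--Slone
formula for toric arrangements holds for every regular subdivision of the
torus. By constructing extremal subdivisions we determine, in every
dimension, which coefficients are non-negative for all closed connected
manifolds. In dimensions at most five we find all linear inequalities
between flag numbers and Betti numbers.
\end{abstract}

\section{Introduction}

The linear inequalities satisfied by the flag $f$-vector of a regular
subdivision of a sphere are completely known. They state that the
coefficients of the $\cd$-index are non-negative. Stanley~\cite{Stanley}
proved these inequalities for a class of spheres that includes polytopes
and showed that there can be no others. Karu~\cite{Karu} proved them in
general. Murai and Yanagawa~\cite{MY} later extended Karu's theorem to
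Cohen--Macaulay complexes. None of these results allows homology below the
top dimension.

Ehrenborg, Readdy and Slone~\cite{ERS}, \cite[Chapter~1]{Slone} turned to
the torus. The $\ab$-index of a regular subdivision of $T^n$ differs from a
$\cd$-polynomial by $(\av-\bv)^{n+1}$. Their main theorem computes this
$\cd$-polynomial when the subdivision comes from a toric hyperplane
arrangement, and the answer has non-negative coefficients. They asked for
non-negativity and for lower bounds in the case of general regular
subdivisions of manifolds~\cite[Section~1.5, question~(iv)]{Slone}. Some
restriction is needed, since Slone observed negative coefficients in
products of two spheres~\cite[Section~2.5]{Slone}.

Ehrenborg and Readdy~\cite{ER_manifold} extended the formula to
arrangements in other manifolds. Progress on the inequalities has required
assumptions on the cells or on the way they fit together.
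Juhnke-Kubitzke, Samper and Venturello~\cite{JSV} proved non-negativity,
along with bounds involving Betti numbers, when every cell is a simplex.
This settled a conjecture of Novik~\cite{Novik}. Their proof rests on the
Novik--Swartz inequalities for the $h$-vector~\cite{NS}. Caster, Guyer and
Samper~\cite{CGS} proved non-negativity for complexes admitting a certain
recursive partition; see also~\cite{GW}. They name positivity, or lower
bounds, for general regular subdivisions of homology manifolds as a goal.

In this paper we prove such lower bounds with no assumption on the
subdivision other than regularity. Let
$m_i=\tilde\beta_i-\tilde\beta_{i-1}+\cdots\pm\tilde\beta_0$ be the
alternating sums of reduced Betti numbers, as in the Morse inequalities.
Theorem~\ref{thm_main} states that the coefficient of
$\cv^{t_0}\dv\cv^{t_1}\cdots\dv\cv^{t_k}$ is at least
\[
  \sum_{J\subseteq\{0,\ldots,k-1\}} m_{k-1+\sum_{j\in J}t_j}.
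\]
It holds for all Buchsbaum complexes. For the torus it shows that in the
Ehrenborg--Readdy--Slone polynomial of any regular subdivision, a monomial
containing $k\geq 1$ letters $\dv$ has coefficient at least $2^k$.
The proof uses Karu's recursive construction of sheaves. The new point is
that his surjection vanishes on homology in all intermediate degrees, so
that Betti numbers can be followed exactly through the recursion.

We then construct subdivisions of connected sums of products of spheres
that attain the bound asymptotically. These give a complete answer to the
non-negativity question (Theorem~\ref{thm_signs}), in the spirit of Bayer's
classification for Eulerian posets~\cite{Bayer}. They also show that in
dimensions at most five our inequalities imply all other linear
inequalities (Theorem~\ref{thm_cone}). In higher dimensions we prove that
the coefficients of $\beta_1$ and $\beta_2$ in the bound are always optimal.
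For the remaining Betti numbers we prove this only for certain monomials.
The last section lists what is left open.

\section{Preliminaries}

Throughout, $\Omega$ is a finite regular cell complex of dimension $n$.
Its face poset consists of the cells, the empty cell $\hz$ of dimension
$-1$, and a maximal element $\ho$. The word \emph{cell} alone means a
non-empty cell.

\subsection{The cd-index}

Let $\av$ and $\bv$ be non-commuting variables and put $\cv=\av+\bv$,
$\dv=\av\bv+\bv\av$ and $\ev=\av-\bv$. Note that $\ev^2=\cv^2-2\dv$.
For a graded poset $P$ of rank $n+2$ and $S\subseteq\{1,\ldots,n+1\}$, let
$f_S$ count the chains whose set of ranks is $S$. The \emph{$\ab$-index} is
$\Psi(P)=\sum_S f_S\, v_1\cdots v_{n+1}$, where $v_i=\bv$ for $i\in S$ and
$v_i=\ev$ otherwise. If $P$ is Eulerian then $\Psi(P)$ is a polynomial in
$\cv$ and $\dv$; see~\cite{BK,Stanley}. This applies to every interval
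$[x,y]$ of a face poset with $x<y<\ho$.

We write $[w]\Phi$ for the coefficient of a $\cd$-monomial $w$ in $\Phi$.
The monomial $w$ will always be written
\[
  w=\cv^{t_0}\dv\cv^{t_1}\dv\cdots\dv\cv^{t_k},
\]
and $t(J)$ denotes $\sum_{j\in J}t_j$. For $k\geq 1$ and a sequence
$m=(m_0,m_1,\ldots)$ define
\[
  L_w(m)=\sum_{J\subseteq\{0,\ldots,k-1\}} m_{k-1+t(J)} .
\]
If $w$ has degree $q+1$, the indices in this sum lie between $k-1$ and
$q-k$. For $k\geq 0$ put
$\varepsilon(w)=(-1)^k\prod_{j<k}\bigl(1+(-1)^{t_j}\bigr)$.
Expanding the product gives
\begin{equation}\label{eq_sign}
  L_w\bigl(i\mapsto(-1)^i\bigr)=-\varepsilon(w).
\end{equation}
If $k\geq 2$ and $w=u\dv\cv^{t_k}$ with $u$ of degree $p$, then
\begin{equation}\label{eq_L}
  L_w(m)=L_u\bigl(i\mapsto m_{i+1}+m_{p-1-i}\bigr).
\end{equation}
Indeed, if $i=k-2+t(J)$ with $J\subseteq\{0,\ldots,k-2\}$, then $i+1$ and
$p-1-i$ are the indices in $L_w$ that belong to $J$ and to its complement
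in $\{0,\ldots,k-1\}$.

\subsection{Weight functions}

A \emph{weight function} is an integer-valued function $f$ on
$\Omega\cup\{\hz\}$. Examples are the constant function $\one$, the
indicator $\delta_\tau$ of an element $\tau$, and the indicator
$\one_\tau$ of $[\hz,\tau]$. For $x\in\Omega\cup\{\hz\}$ and $q\geq\dim x$
define
\[
  \Psi^x_q(f)=f(x)\,\ev^{q-\dim x}
   +\sum_{\sigma>x,\ \dim\sigma\leq q}
      f(\sigma)\,\Psi([x,\sigma])\,\bv\,\ev^{q-\dim\sigma}.
\]
We omit the superscript when $x=\hz$. Sorting chains by their largest
element shows that $\Psi_n(\one)=\Psi(\Omega)$ and that
\begin{equation}\label{eq_cell}
  \Psi^x_q(\one_\tau)=\Psi([x,\tau])\,\av\,\ev^{q-\dim\tau}
  \qquad\text{for $x<\tau$ and $\dim\tau\leq q$.}
\end{equation}
Finally, define operators on weight functions by
\[
  E_pf(\sigma)=\sum_{\tau\geq\sigma,\ \dim\tau\leq p}(-1)^{p-\dim\tau}f(\tau)
  \qquad\text{and}\qquad T_pf=E_pf-f .
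\]
The next lemma combines Karu's formula for the
$\cd$-coefficients~\cite{Karu} with a decomposition used by Murai and
Yanagawa~\cite{MY}. We include a proof since we need arbitrary weights.

\begin{lemma}\label{lem_weights}
There are unique $\cd$-polynomials $\Phi^x_q(f)$ and $\Upsilon^x_q(f)$ such
that $\Psi^x_q(f)=\Phi^x_q(f)+\Upsilon^x_q(f)\,\bv$. The coefficient of
$\cv^{q-\dim x}$ in $\Phi^x_q(f)$ is $f(x)$, and
\[
  [u\dv\cv^t]\,\Phi^x_q(f)=[u]\,\Phi^x_{p-1}(T_pf),
  \qquad\text{where } p=q-1-t .
\]
In particular, $[w]\Phi_q(\delta_{\hz})=\varepsilon(w)$ for $w$ of degree
$q+1$.
\end{lemma}
\begin{proof}
We drop $x$ from the notation. Let a bar denote the involution exchanging
$\av$ and $\bv$. If $\Psi=\Phi+\Upsilon\bv$ then
$\overline{\Psi}-\Psi=\Upsilon\ev$, which gives uniqueness. For $q=\dim x$
we have $\Psi_q(f)=f(x)$. For larger $q$ we have
$\Psi_q(f)=\Psi_{q-1}(f)\,\ev+X\bv$ with $X$ a $\cd$-polynomial. Since
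\[
  (\Phi+\Upsilon\bv)\,\ev=\Phi\cv+\Upsilon\dv-(2\Phi+\Upsilon\cv)\,\bv,
\]
the decomposition exists by induction, and
$\Phi_q(f)=\Phi_{q-1}(f)\,\cv+\Upsilon_{q-1}(f)\,\dv$.

Next, $\overline{\Psi_p(f)}=\Psi_p(E_pf)$. It is enough to check this for
$f=\delta_\tau$ with $\dim\tau\leq p$, where
$E_pf=(-1)^{p-\dim\tau}\one_\tau$. It is immediate unless $\tau>x$, and
then it follows from~\eqref{eq_cell}. As $T_pf$ vanishes on the $p$-cells,
for $p>\dim x$ we get
$\Upsilon_p(f)\,\ev=\Psi_p(T_pf)=\Psi_{p-1}(T_pf)\,\ev$. Hence
$\Upsilon_p(f)=\Phi_{p-1}(T_pf)$, and the formulas for the coefficients
follow. For the last statement use
$T_p\delta_{\hz}=-(1+(-1)^p)\,\delta_{\hz}$.
\end{proof}

\subsection{Regular subdivisions of manifolds}

We call $\Phi(\Omega)=\Phi_n(\one)$ the \emph{$\cd$-index} of $\Omega$.
Suppose that $\Omega$ subdivides a closed manifold with Euler
characteristic $\chi$. By~\cite[Section~1.2]{Slone}, the polynomial
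$\Psi(\Omega)$ is a $\cd$-polynomial when $n$ is odd, and
$\Psi(\Omega)-(1-\chi/2)\,\ev^{n+1}$ is one when $n$ is even. Thus
\[
  \Phi(\Omega)=\begin{cases}
    \Psi(\Omega) & \text{if $n$ is odd,}\\
    \Psi(\Omega)+(2-\chi)\,\ev^n\bv & \text{if $n$ is even.}
  \end{cases}
\]
This is the $\cd$-index defined in~\cite{JSV}. For the torus it is also
natural to use the normalization of~\cite{ERS}, namely the $\cd$-polynomial
\[
  \Phi^{\circ}(\Omega)=\Psi(\Omega)-\ev^{n+1}=\Phi_n(\one-\delta_{\hz}),
\]
which has no $\cv^{n+1}$ term.

\begin{theorem}[Ehrenborg--Readdy--Slone]\label{thm_ERS}
If a toric hyperplane arrangement with intersection poset $\mathcal{P}$
induces a regular subdivision $\Omega$ of $T^n$, then
$\Phi^{\circ}(\Omega)=\frac12\,\omega(\av\cdot H'(\Psi(\mathcal{P}))\cdot\bv)^*$.
\end{theorem}

Here $H'$ deletes the last letter of a monomial, $\omega$ replaces each
$\av\bv$ by $2\dv$ and all other letters by $\cv$, and the star reverses
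monomials. Since $H'(\Psi(\mathcal{P}))$ is a sum of $\ab$-indices of
geometric lattices, the right-hand side is non-negative. We will not use
Theorem~\ref{thm_ERS} in our proofs.

The \emph{butterfly sphere} of dimension $r$ has two cells $i^+$ and $i^-$
in each dimension $0\leq i\leq r$, and each cell lies below all cells of
higher dimension. Its $\cd$-index is $\cv^{r+1}$. Let $\Pi(r,s)$ be the
product of the butterfly spheres of dimensions $r$ and $s$. Its four cells
$(i^\pm,j^\pm)$ are said to have \emph{type} $(i,j)$.

\begin{example}\label{ex}
The subdivision $\Pi(1,4)$ of $S^1\times S^4$ has the flag numbers $f_1=4$,
$f_3=f_5=8$, $f_{13}=f_{15}=24$, $f_{35}=32$ and $f_{135}=80$. The
coefficient of $\dv^3$ is
$\sum_{S\subseteq\{1,3,5\}}(-2)^{3-|S|}f_S=-8$.
\end{example}

\subsection{Cosheaves}

Fix a field. Extending it changes no Betti number, so we assume that it is
infinite. Choose incidence numbers $[\tau:\sigma]=\pm1$ for $\Omega$, with
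opposite signs at the two ends of each edge.

A \emph{cosheaf} $F$ consists of a finite-dimensional vector space
$F_\sigma$ for each cell $\sigma$ and compatible linear maps
$F_\tau\to F_\sigma$ for $\sigma\leq\tau$. Its chain complex $C(F)$ has
$C_i(F)=\bigoplus_{\dim\tau=i}F_\tau$, and the boundary $\partial$ is given
by the structure maps times the incidence numbers. Keeping only the
summands with $\tau\geq\sigma$ gives a quotient complex $C(F;\sigma)$.
Denote the homology groups by $H_i(F)$ and $H_i(F;\sigma)$, and set
\[
  \mu_i(F)=\sum_{j=0}^{i}(-1)^{i-j}\dim H_j(F).
\]
The weight function $\dim F$ takes the value $\dim F_\sigma$ at $\sigma$
and the value $0$ at $\hz$.

Call $F$ \emph{$q$-Buchsbaum} if it vanishes on cells of dimension greater
than $q$ and $H_i(F;\sigma)=0$ for all cells $\sigma$ and all $i<q$. The
restriction of such a cosheaf to the $p$-skeleton, $p\leq q$, is
$p$-Buchsbaum. For the constant cosheaf, $C(F;\sigma)$ computes the local
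homology of $\Omega$ at a point of $\sigma$. The complex $\Omega$ is
\emph{Buchsbaum} if its constant cosheaf is $n$-Buchsbaum. In particular,
every regular subdivision of a manifold or homology manifold, with or
without boundary, is Buchsbaum.

Let $G$ be $p$-Buchsbaum and put
$Z_\sigma=H_p(G;\sigma)\subseteq C_p(G;\sigma)$. For $\sigma\leq\tau$ there
is a projection $Z_\sigma\to Z_\tau$. Hence the dual spaces
$G^\vee_\sigma=Z_\sigma^*$ form a cosheaf. This is the dual used
in~\cite{Karu}, and it satisfies the usual form of Poincar\'e duality.

\begin{lemma}\label{lem_dual}
The cosheaf $G^\vee$ is $p$-Buchsbaum, and
$H_i(G^\vee)\cong H_{p-i}(G)^*$ for all $i$.
\end{lemma}
\begin{proof}
Consider the double complex $\bigoplus_{\sigma\leq\tau}G_\tau$, whose
commuting differentials are the coboundary in $\sigma$ and the boundary in
$\tau$. Its total degree is $\dim\tau-\dim\sigma$. For fixed $\sigma$ the
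homology is $Z_\sigma$, located at $\dim\tau=p$. So the total homology in
degree $p-i$ is dual to $H_i(G^\vee)$. For fixed $\tau$ we have the
cochains of the ball $\overline{\tau}$ with coefficients in $G_\tau$. Their
cohomology is $G_\tau$, located at $\dim\sigma=0$. So the total homology is
also that of $C(G)$.

Now fix a cell $\eta$ and keep only the pairs with $\sigma\geq\eta$. The
total homology in degree $p-i$ becomes dual to $H_i(G^\vee;\eta)$. For
fixed $\tau>\eta$ we obtain the local cohomology of a ball at a boundary
point, which is zero. Only the pair $\sigma=\tau=\eta$ remains, and it has
total degree $0$. Thus $H_i(G^\vee;\eta)=0$ for $i\neq p$.
\end{proof}

\section{Lower bounds}

\subsection{The connection between cosheaves and weight functions}

In this subsection $F$ is a $q$-Buchsbaum cosheaf, $0\leq p<q$, and $G$ is
the restriction of $F$ to the $p$-skeleton. Choose a basis of $F_\rho$ for
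each $(p+1)$-cell $\rho$. We call its elements \emph{basis vectors}.

\begin{lemma}\label{lem_independent}
\begin{enumerate}
\item[(i)] For each cell $\sigma$ of dimension at most $p$ there is a set
of basis vectors in $C_{p+1}(F;\sigma)$ whose images form a basis of
$F_\sigma$ and whose boundaries in $C_p(F;\sigma)$ are linearly
independent.
\item[(ii)] The map $\partial\colon C_{p+1}(F)\to C_p(F)$ has rank at least
$\dim H_0(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $H_{\dim\sigma}(F;\sigma)=0$, the space $F_\sigma$ is spanned by the
images of the spaces at cells covering $\sigma$. By iteration it is spanned
by images of basis vectors. Choose $v_1,v_2,\ldots$, with
$v_i\in F_{\rho_i}$ and $\rho_i>\sigma$, whose images form a basis. Suppose
$\sum_i\lambda_i\,\partial v_i=0$. Take the component at a $p$-cell
$\tau\geq\sigma$ and map it to $F_\sigma$. This shows that $\lambda_i=0$
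whenever $\rho_i>\tau$. Every $\rho_i$ has such a face $\tau$, which
proves~(i).

For a cell $\tau$ and a vertex $y\leq\tau$, the composite
$F_\tau\to F_y\to H_0(F)$ does not depend on $y$, because the graph of
$\overline{\tau}$ is connected. These maps are compatible with the
structure maps, and the images of the basis vectors span $H_0(F)$. The same
argument, with $H_0(F)$ in place of $F_\sigma$ and $C(F)$ in place of
$C(F;\sigma)$, proves~(ii).
\end{proof}

The surjection in the next proposition is Karu's~\cite{Karu}; see
also~\cite{EK,MY}. In those papers the global homology vanishes below the
top degree. What we add is the last assertion.

\begin{proposition}\label{prop_kernel}
For $p\geq 1$ there is an exact sequence of cosheaves
\[
  0\longrightarrow K\longrightarrow G^\vee
   \stackrel{\theta}{\longrightarrow} G\longrightarrow 0
\]
in which $K$ is $(p-1)$-Buchsbaum and $\dim K_\sigma=T_p(\dim F)(\sigma)$
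for all cells $\sigma$ of dimension at most $p$. The map $\theta$ induces
the zero map on $H_i$ for $0<i<p$.
\end{proposition}
\begin{proof}
Let $Q$ be the direct sum, over all $(p+1)$-cells $\rho$, of the constant
cosheaf with value $F_\rho$ on the $p$-sphere $\partial\rho$. Thus
$Q_\sigma=C_{p+1}(F;\sigma)$ for $\dim\sigma\leq p$, and $H_i(Q)=0$ for
$0<i<p$. The structure maps of $F$ give a morphism $\alpha\colon Q\to G$.
The boundary maps $C_{p+1}(F;\sigma)\to Z_\sigma$ commute with the
projections. After identifying $F_\rho^*$ with $F_\rho$ by the chosen
basis, their transposes give a morphism $\gamma\colon G^\vee\to Q$. Let
$\Lambda\colon Q\to Q$ multiply each basis vector by its own scalar, and
put $\theta=\alpha\Lambda\gamma$. The last assertion holds because $\theta$
factors through $Q$.

Fix $\sigma$. Give the scalar $1$ to the vectors of
Lemma~\ref{lem_independent}(i) and the scalar $0$ to all others. Their
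boundaries are independent, so $\Lambda\gamma$ maps $G^\vee_\sigma$ onto
their span. Hence $\theta_\sigma$ is onto. Surjectivity of $\theta_\sigma$
is therefore a non-empty Zariski open condition on the scalars. As the
field is infinite, one choice works for all $\sigma$.

Let $K$ be the kernel. The Euler characteristic of $C(G;\sigma)$ gives
$\dim G^\vee_\sigma=E_p(\dim F)(\sigma)$. This yields the formula for
$\dim K_\sigma$ and shows that $K$ vanishes on the $p$-cells. For
$i\leq p-2$, both outer terms of the exact sequence
$H_{i+1}(G;\sigma)\to H_i(K;\sigma)\to H_i(G^\vee;\sigma)$ are zero.
\end{proof}

Put $\nu=T_p(\dim F)(\hz)=\sum_{j=0}^p(-1)^{p-j}\dim C_j(F)$. Then
\begin{equation}\label{eq_nu}
  \nu=\mu_p(G)=\mu_p(F)+\rank\bigl(C_{p+1}(F)\to C_p(F)\bigr).
\end{equation}

\begin{lemma}\label{lem_mu}
For $0\leq i\leq p-2$ we have
$\mu_i(K)=\mu_{i+1}(F)+\mu_{p-1-i}(F)+(-1)^i\nu$.
\end{lemma}
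\begin{proof}
Since $\theta$ vanishes on $H_{i+1}$, the sequence
\[
  0\to H_{i+1}(G)\to H_i(K)\to H_i(G^\vee)\to H_i(G)\to H_{i-1}(K)
   \to\cdots\to H_0(G)\to 0
\]
is exact. Hence $\mu_i(K)=\mu_{i+1}(G)+\mu_i(G^\vee)$. By
Lemma~\ref{lem_dual},
\[
  \mu_i(G^\vee)=\sum_{j=0}^i(-1)^{i-j}\dim H_{p-j}(G)
   =(-1)^i\mu_p(G)+\mu_{p-1-i}(G).
\]
Finally, $F$ and $G$ have the same homology in degrees less than $p$.
\end{proof}

\subsection{The main inequality}

\begin{proposition}\label{prop_bound}
Let $F$ be a $q$-Buchsbaum cosheaf and let $w$ be a $\cd$-monomial of
degree $q+1$ with $k\geq 1$. Then $[w]\Phi_q(\dim F)\geq L_w(\mu(F))$.
\end{proposition}
\begin{proof}
Write $w=u\dv\cv^{t_k}$ with $u$ of degree $p$, and use induction on $k$.
For $k=1$ we have $u=\cv^p$, and the coefficient equals $\nu$ by
Lemma~\ref{lem_weights}. By~\eqref{eq_nu} and
Lemma~\ref{lem_independent}(ii) it is at least
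$\mu_p(F)+\mu_0(F)=L_w(\mu(F))$.

Let $k\geq 2$, so that $p\geq 2$. In dimensions at most $p$ we have
$T_p(\dim F)=\dim K+\nu\,\delta_{\hz}$. Lemma~\ref{lem_weights} and the
induction hypothesis give
\[
  [w]\Phi_q(\dim F)=[u]\Phi_{p-1}(\dim K)+\nu\,\varepsilon(u)
   \geq L_u(\mu(K))+\nu\,\varepsilon(u).
\]
All indices in $L_u$ lie between $0$ and $p-2$, so Lemma~\ref{lem_mu}
applies to them. By~\eqref{eq_sign} and~\eqref{eq_L} we obtain
$L_u(\mu(K))=L_w(\mu(F))-\nu\,\varepsilon(u)$, and the terms containing
$\nu$ cancel.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm_main}
Let $\Omega$ be a Buchsbaum regular cell complex of dimension $n$, for
instance a regular subdivision of a compact manifold. Let
$m_i=\sum_{j=0}^i(-1)^{i-j}\tilde\beta_j(\Omega)$. Then every
$\cd$-monomial of degree $n+1$ with $k\geq 1$ satisfies
\[
  [\cv^{t_0}\dv\cv^{t_1}\cdots\dv\cv^{t_k}]\,\Phi(\Omega)
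  \ \geq\ \sum_{J\subseteq\{0,\ldots,k-1\}}m_{k-1+t(J)} .
\]
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop_bound} to the constant cosheaf $F$. We have
$\one=\dim F+\delta_{\hz}$ and $m_i=\mu_i(F)-(-1)^i$. By
Lemma~\ref{lem_weights} and~\eqref{eq_sign}, these substitutions add
$\varepsilon(w)$ to both sides.
\end{proof}

For Cohen--Macaulay complexes the right-hand side vanishes, and we recover
the non-negativity of $\Phi(\Omega)$ proved in~\cite{Karu,MY}.

\begin{continuation}
For a connected $5$-manifold the theorem gives
$[\dv^3]\Phi\geq 8(\beta_2-\beta_1)$. Hence $-8$ is the least value of this
coefficient over all regular subdivisions of $S^1\times S^4$.
\end{continuation}

\subsection{Subdivisions of the torus}

\begin{theorem}\label{thm_torus}
Let $\Omega$ be any regular subdivision of the torus $T^n$, and write
$\Psi(\Omega)=(\av-\bv)^{n+1}+\Phi^{\circ}(\Omega)$. Then every
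$\cd$-monomial $w\neq\cv^{n+1}$ of degree $n+1$ satisfies
\[
  [w]\,\Phi^{\circ}(\Omega)\ \geq
  \sum_{J\subseteq\{0,\ldots,k-1\}}\binom{n-1}{k-1+t(J)}\ \geq\ 2^k .
\]
\end{theorem}
\begin{proof}
The constant cosheaf has
$\mu_i=\sum_{j\leq i}(-1)^{i-j}\binom{n}{j}=\binom{n-1}{i}$. Apply
Proposition~\ref{prop_bound} and recall that the indices lie between $0$
and $n-1$.
\end{proof}

For instance, on $T^3$ we have
$\Phi^{\circ}\geq 2\,\dv\cv^2+3\,\cv\dv\cv+2\,\cv^2\dv+8\,\dv^2$
coefficientwise.

\section{Extremal subdivisions}

\subsection{Connected sums along a cell}

Call a finite poset a \emph{PL cell manifold} if its order complex is a
closed connected combinatorial manifold. The order complex of the elements
below a given element is then the link of a simplex, and hence a sphere. So
the poset is the poset of cells of a regular subdivision of that
manifold~\cite{Bjorner}. The \emph{link} of a cell $x$ will mean the set of
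all other cells comparable with $x$.

Let $P$ and $P'$ be PL cell manifolds with cells $x$ and $x'$. Suppose we
are given an isomorphism between their links that takes the cells below $x$
onto the cells below $x'$. Define $P\# P'$ by deleting $x$ and $x'$,
identifying the links, and taking the union of the two order relations. On
order complexes this is the familiar connected sum along the link of a
vertex.

\begin{lemma}\label{lem_sum}
The sum $P\#P'$ is a PL cell manifold that subdivides a connected sum of
the two manifolds, and
\[
  \Psi(P\#P')=\Psi(P)+\Psi(P')-\Psi([\hz,x])\cdot\cv\cdot\Psi([x,\ho]).
\]
For a cell $y>x$ the interval $[y,\ho]$ is unchanged, and the same formula
holds for $[\hz,y]$ with $y$ in place of $\ho$.
\end{lemma}
\begin{proof}
To check transitivity, let $y<z$ in $P$ and $z<y'$ in $P'$ with $z$ in the
link. If $z<x$ then $y$ is in the link, and if $z>x$ then $y'$ is in the
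link. In both cases $y<y'$. Cells outside the link in different summands
are incomparable, so each chain lies in one summand. The order complex is
therefore obtained by removing two open vertex stars and gluing their
boundaries.

From $\Psi(P)+\Psi(P')$ we must remove one copy of the chains in the link
and all chains through $x$ or $x'$. Their total weight is
$\Psi([\hz,x])\,(\ev+2\bv)\,\Psi([x,\ho])$, and $\ev+2\bv=\cv$. The same
count applies below $y$. All cells above $y$ belong to the link.
\end{proof}

\subsection{Sums of products of spheres}

Fix $1\leq r\leq n-1$ and let $\Pi=\Pi(r,n-r)$. A sequence of types
$(i_1,j_1),\ldots,(i_h,j_h)$ in $\Pi$ is \emph{admissible} if
\[
  0=i_1\leq i_2\leq\cdots\leq i_h
  \qquad\text{and}\qquad 0=j_1<j_2<\cdots<j_h .
\]
Given such a sequence, put $x_s=(i_s^+,j_s^+)$ and $x_s'=(i_s^+,j_s^-)$.
For $s<l$, both $x_s$ and $x_s'$ lie below both $x_l$ and $x_l'$.
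Exchanging $j_s^+$ and $j_s^-$ in the second factor is an automorphism of
$\Pi$ that swaps $x_s$ with $x_s'$ and fixes the other chosen cells.

Let $P_0=\Pi$. Form $P_s$ from a row of $N$ copies of $P_{s-1}$ by summing
each copy with the next, using the identity map of the link of $x_s$ and of
$x_s'$ alternately. This is possible because $x_s$ and $x_s'$ are
incomparable, so a sum along one leaves the link of the other unchanged.
For $l>s$ the $N$ copies of $x_l$ become a single cell, as do those of
$x_l'$. The automorphism swapping these two cells, applied to all copies at
once, descends to $P_s$. The final complex $\Omega_N=P_h$ subdivides a
connected sum of $N^h$ copies of $S^r\times S^{n-r}$.

For a cell $x$ of $\Pi$ and a weight function $f$ on $\Pi$ define
\begin{align*}
  B(x)&=\Psi([\hz,x])-\sum_{x_s<x}B(x_s)\cdot\cv\cdot\Psi([x_s,x]),\\
  \Theta_q(f)&=\Phi_q(f)-\sum_{\dim x_s\leq q}B(x_s)\cdot\cv\cdot\Phi^{x_s}_q(f),
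\end{align*}
where all intervals are taken in $\Pi$. Let $\one_{i,j}$ be the indicator
of the subcomplex $\Pi(i,j)$ together with $\hz$, and put
$R(i,j)=\Theta_{i+j}(\one_{i,j})$. Both are understood to be zero if $i$ or
$j$ is negative.

\begin{lemma}\label{lem_limit}
As $N\to\infty$ we have $\Phi(\Omega_N)/N^h\to R(r,n-r)$.
\end{lemma}
\begin{proof}
Let $y$ be $\ho$ or one of the cells $x_l$ with $l>s$, and let $A_s(y)$ be
the $\ab$-index of $[\hz,y]$ in $P_s$. Lemma~\ref{lem_sum} and the symmetry
between $x_s$ and $x_s'$ give
\[
  A_s(y)=N\cdot A_{s-1}(y)-(N-1)\cdot A_{s-1}(x_s)\cdot\cv\cdot\Psi([x_s,y]).
\]
By induction on $s$, the ratio $A_s(y)/N^s$ tends to
$\Psi([\hz,y])-\sum_{s'\leq s}B(x_{s'})\,\cv\,\Psi([x_{s'},y])$. Take
$s=h$ and $y=\ho$, and note that $\Psi([x_{s'},\ho])=\Phi^{x_{s'}}_n(\one)$.
\end{proof}

\subsection{Evaluating the limit}

Let $\varphi(l)=(-1)^l$ for $l\geq 0$ and $\varphi(l)=0$ for $l<0$. For
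$0\leq l<i+j$, the number $m_l$ of $S^i\times S^j$ is
$m_l(i,j)=\varphi(l-i)+\varphi(l-j)$. Write $L_w(i,j)$ for the value of
$L_w$ on this sequence, and let it be zero if $i$ or $j$ is negative.

\begin{lemma}\label{lem_few}
If $x$ has type $(i,j)$, then each monomial of $B(x)$ contains at most
$\min(i,j)$ letters $\dv$.
\end{lemma}
\begin{proof}
The interval $[\hz,x]$ is the diamond product of two butterfly posets.
Slone~\cite[Section~2.4]{Slone} expresses its $\cd$-index as a sum over
certain lattice paths from $(0,0)$ to $(i,j)$, in which horizontal and
vertical steps have weight $\cv$ and diagonal steps have weight $2\dv$. So
the claim holds for $\Psi([\hz,x])$.

By~\cite{ER_coproducts}, the sum of
$\Psi([\hz,y_1])\otimes\cdots\otimes\Psi([y_l,x])$ over all chains
$\hz<y_1<\cdots<y_l<x$ is the $l$-fold coproduct of $\Psi([\hz,x])$. The
coproduct is the derivation with $\cv\mapsto 2\cdot 1\otimes 1$ and
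$\dv\mapsto\cv\otimes 1+1\otimes\cv$, so it creates no letter $\dv$. Each
interval involved is a sphere and has a non-negative
$\cd$-index~\cite{Karu}, so there is no cancellation between chains. Hence
the claim holds for each product
$\Psi([\hz,y_1])\,\cv\cdots\cv\,\Psi([y_l,x])$. The polynomial $B(x)$ is a
signed sum of such products.
\end{proof}

\begin{lemma}\label{lem_recursion}
Let $x=(i^+,j^+)$ with $i,j\geq 1$, and let $w=u\dv\cv^t$ have degree
$i+j+1$, with $u$ of degree $p$. Assume that $x$ is one of the cells $x_s$,
or that $t=0$, or that $\min(i,j)<k$. Then
\[
  [w]R(i,j)=[u]R(i-1,p-i)+[u]R(p-j,j-1)+m_p(i,j)\,\varepsilon(u).
\]
\end{lemma}
\begin{proof}
Let $q=i+j$ and $g=\one_{i,j}-\one_x$. By~\eqref{eq_cell} we have
$\Phi^y_q(\one_x)=\Psi([y,x])\,\cv$ for $y<x$. Thus $\Theta_q(\one_x)$ is
zero if $x$ is one of the $x_s$, and is $B(x)\,\cv$ otherwise. Under each
of the three assumptions $[w]\Theta_q(\one_x)=0$, using
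Lemma~\ref{lem_few} for the third. Hence $[w]R(i,j)=[w]\Theta_q(g)$.

Consider the term of $\Theta_q(g)$ that belongs to $x_s$. If $\dim x_s$ is
$p$ or $p+1$, its middle factor $\cv$ overlaps the last $\dv$ of $w$, and
the term contributes nothing. If $\dim x_s\geq p+2$, the factor
$\Phi^{x_s}_q(g)$ must supply a power of $\cv$. That coefficient is
$g(x_s)$, which is zero because $x_s$ lies in $\Pi(i,j)$ exactly when
$x_s\leq x$. Lemma~\ref{lem_weights} applied to the other terms gives
$[w]\Theta_q(g)=[u]\Theta_{p-1}(T_pg)$. It remains to show that, in
dimensions less than $p$,
\begin{equation}\label{eq_Tg}
  T_pg=\one_{i-1,p-i}+\one_{p-j,j-1}+m_p(i,j)\,\delta_{\hz}.
\end{equation}

Both sides vanish on cells outside $\Pi(i,j)$. For any other $\sigma$, the
number $E_pg(\sigma)$ is the coefficient of $z^p$ in $W(z)/(1+z)$, where
$W(z)=\sum_{\tau\geq\sigma}g(\tau)z^{\dim\tau}$. As $p<q$, we may work
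modulo $z^q$. Let $X(z)$ and $Y(z)$ count by dimension the cells of the two
factors of $\Pi(i,j)$ that lie weakly above the components of $\sigma$.

Suppose $\sigma$ has type $(i',j')$ with $i'<i$ and $j'<j$. Then
$g(\sigma)=0$ and $W=XY-(X-z^i)(Y-z^j)\equiv z^iY+z^jX$. Here $X$ agrees
with $z^{i'}(1+z)/(1-z)$ through degree $i$, and similarly for $Y$.
Therefore
\[
  \frac{W}{1+z}\equiv\frac{z^{i+j'}+z^{j+i'}}{1-z},
\]
which gives~\eqref{eq_Tg} at $\sigma$. For $\sigma=\hz$ the same
computation applies with $X$ and $Y$ truncations of $2/(1-z)$. It gives
$2(z^i+z^j)/(1-z^2)$. The coefficient of $z^p$ in $2z^i/(1-z^2)$ is
$1+\varphi(p-i)$ for $p\geq i$ and zero otherwise, as required.

Finally suppose $i'=i$; the case $j'=j$ is symmetric. The right-hand side
of~\eqref{eq_Tg} vanishes at $\sigma$. If the first component of $\sigma$
is $i^+$, then $W\equiv 0$ and $g(\sigma)=0$. If it is $i^-$, then $W=z^iY$
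and $E_pg(\sigma)=1=g(\sigma)$. In both cases $T_pg(\sigma)=0$.
\end{proof}

The lower bound obeys the same recursion. With the notation of the lemma
and $k\geq 2$, we have
\begin{equation}\label{eq_Lrec}
  L_w(i,j)=L_u(i-1,p-i)+L_u(p-j,j-1)+m_p(i,j)\,\varepsilon(u).
\end{equation}
To see this, note that $\varphi(l)-\varphi(-1-l)=(-1)^l$ for every integer
$l$. Hence for $0\leq l\leq p-2$ the sum $\varphi(l+1-i)+\varphi(p-1-l-i)$
equals $m_l(i-1,p-i)-(-1)^l\varphi(p-i)$ if $p\geq i$, and it is zero if
$p<i$. Add the same identity with $i$ and $j$ exchanged, and
apply~\eqref{eq_sign} and~\eqref{eq_L}.

\begin{theorem}\label{thm_sharp}
Let $1\leq r\leq n-1$ and let $w$ have degree $n+1$ with $k\geq 1$. Assume
one of the following:
\begin{enumerate}
\item[(i)] $r\leq 2$;
\item[(ii)] $r<k+t_j$ for every $j\geq 2$ with $t_j>0$;
\item[(iii)] at most one of $t_1,\ldots,t_k$ is non-zero.
\end{enumerate}
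Then for some $h\geq 1$ there are regular subdivisions $\Omega_N$ of
connected sums of $N^h$ copies of $S^r\times S^{n-r}$ such that
\[
  [w]\Phi(\Omega_N)=N^h\cdot L_w(r,n-r)+o(N^h).
\]
That is, Theorem~\ref{thm_main} is asymptotically an equality. In case~(i)
a single sequence $\Omega_N$ works for all $w$.
\end{theorem}
\begin{proof}
For $1\leq l\leq k$ let $w_l=\cv^{t_0}\dv\cdots\dv\cv^{t_l}$. A \emph{type
of level $l$} is a pair of non-negative integers of the form
\[
  \bigl(r-(k-l)-t(J),\ n-r-(k-l)-t(J')\bigr),
\]
where $J$ and $J'$ are complementary subsets of $\{l+1,\ldots,k\}$. Call it
\emph{critical} if $t_l>0$ and both entries are at least $l$.

In each case there is an admissible sequence containing all critical types.
In case~(i) take $(0,0)$, then $(r-1,j)$ for $1\leq j<n-r$, and then
$(r,n-r)$. This sequence does not depend on $w$. In case~(ii) a critical
type has $t(J)\leq r-k$, and hence $t(J)=0$. So there is at most one
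critical type of each level, and both entries increase strictly with the
level. In case~(iii) there is at most one critical type. In the last two
cases take $(0,0)$ followed by the critical types.

We prove by induction on $l$ that $[w_l]R(i,j)=L_{w_l}(i,j)$ for all types
$(i,j)$ of level $l$. Suppose first that $i=0$ or $j=0$. Then $\Pi(i,j)$
consists of two disjoint butterfly spheres, and all terms subtracted in
$\Theta$ are multiples of a power of $\cv$. The function $\one_{i,j}$ is
the sum of the indicators of the two spheres, each including $\hz$, minus
$\delta_{\hz}$. Hence the left-hand side is $-\varepsilon(w_l)$. So is the
right-hand side, by~\eqref{eq_sign}.

If $i,j\geq 1$, then Lemma~\ref{lem_recursion} applies to $w_l$ by our
choice of sequence. For $l\geq 2$ the pairs on its right-hand side are
types of level $l-1$ or have a negative entry, and the claim follows
from~\eqref{eq_Lrec}. For $l=1$ we have $u=\cv^p$. Since $B(x_1)=1$,
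induction on $s$ shows that the pure power of $\cv$ has coefficient zero in
$B(x_s)$ for $s\geq 2$, and hence in every $R(i',j')$. Thus
$[w_1]R(i,j)=m_p(i,j)$. This equals $L_{w_1}(i,j)$ because $m_0(i,j)=0$.

The case $l=k$ and Lemma~\ref{lem_limit} complete the proof.
\end{proof}

\subsection{Signs of the coefficients}

From now on we use Betti numbers modulo $2$. For a closed connected
$n$-manifold we have $m_0=0$ and $\beta_i=\beta_{n-i}$. Splitting the sum
that defines $m_{n-1}$ gives
\begin{equation}\label{eq_PD}
  m_{n-1-i}=m_i+(-1)^im_{n-1}\qquad\text{for }0\leq i\leq n-1 .
\end{equation}

\begin{theorem}\label{thm_signs}
Let $w$ have degree $n+1$ with $k\geq 1$. The coefficient $[w]\Phi(\Omega)$
is non-negative for all regular subdivisions $\Omega$ of closed connected
$n$-manifolds if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $t_j=1$ for some $j<k$;
\item[(ii)] $t_k=1$ and $t_j$ is odd for some $j<k$;
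\item[(iii)] $w$ is $\dv\cv^s$ or $\dv^2\cv^s$;
\item[(iv)] $w$ is $\cv^s\dv$, $\cv^s\dv^2$ or $\dv\cv^s\dv$ with $s$ even.
\end{enumerate}
For every other monomial the coefficient is unbounded below.
\end{theorem}
\begin{proof}
We first show that $L_w(m)\geq 0$ in the four cases. In case~(i), pair each
$J$ not containing $j$ with $J\cup\{j\}$ and use $m_i+m_{i+1}=\beta_{i+1}$.
In case~(ii) we have $\sum_J(-1)^{t(J)}=0$. Applying~\eqref{eq_PD} to every
term and replacing $J$ by its complement gives $L_w(m)=\sum_Jm_{k+t(J)}$.
Hence $2L_w(m)=\sum_J\beta_{k+t(J)}$. In case~(iii) the bound is $0$ or
$4\beta_1$. In case~(iv) the dimension $n$ is odd, so~\eqref{eq_PD} gives
$m_{n-1}=0$ and $m_{n-2}=\beta_1$. Again the bound is $0$ or $4\beta_1$.

Now assume that none of the four conditions holds. It suffices to find $r$
to which Theorem~\ref{thm_sharp} applies and such that $L=L_w(r,n-r)$ is
negative. The index belonging to $J$ is
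\[
  k-1+t(J)=n-k-t_k-t(J'),
\]
where $J'$ is the complement of $J$ in $\{0,\ldots,k-1\}$.

Suppose that $t_0,\ldots,t_{k-1}$ are all even. If $k=1$, then $t_0\geq 2$
and $t_1\geq 1$, and $r=1$ gives $L=-1$. If $k\geq 3$, then $r=k-2$ gives
$L=-2^k$. If $k=2$, then $t_0+t_1>0$ and we take $r=2$. The first sphere
contributes $-1$ for each $J$ with $t(J)>0$. If $t_2>0$, the second sphere
contributes nothing. If $t_2=0$, then $t_0$ and $t_1$ are both positive and
$L=-3+1$.

Suppose instead that $t_j$ is odd for some $j<k$. Then none of
$t_0,\ldots,t_k$ equals $1$, and $n\geq 2k+2$. Take $r=k+1$, which
satisfies Theorem~\ref{thm_sharp}(ii). The first sphere contributes
\[
  \sum_{t(J)\geq 2}(-1)^{t(J)}=-|\{J:t(J)=0\}|<0 .
\]
The second sphere has dimension $n-k-1$. It contributes only when
$t_k+t(J')=0$, and then it contributes $-1$. Hence $L<0$.
\end{proof}

For odd $n$ the criterion is shorter: either some $t_j$ equals $1$, or
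$k\leq 2$ and at most one $t_j$ is non-zero.

\subsection{Completeness of the inequalities}

For the sphere the next lemma is due to Stanley~\cite{Stanley}.

\begin{lemma}\label{lem_rays}
Let $M$ be a closed connected PL $n$-manifold and let $w$ have degree $n+1$
with $k\geq 1$. There are regular subdivisions $\Gamma_N$ of $M$ such that
$\Psi(\Gamma_N)/N^k\to w$.
\end{lemma}
\begin{proof}
Reading $w$ from left to right, take the ordinal sum of a two-element
antichain for each $\cv$ and the poset of vertices and edges of an
$(N+2)$-gon for each $\dv$. This is a PL sphere whose $\cd$-index is
obtained from $w$ by substituting $\cv^2+N\dv$ for $\dv$;
see~\cite[Lemma~1.1]{Stanley}.

Let $x$ be the cell given by an edge of the first polygon. It lies in
$O(N^{k-1})$ chains. Replace $x$ by the cone over its boundary, and cut off
a small neighborhood of the apex from all cells containing it. Subdivide
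the boundary of the resulting hole barycentrically and fill the hole with a
cone. Then take the connected sum with a fixed triangulation of $M$ along
an $n$-simplex of this cone. The number of chains created or destroyed in
each step is at most a constant, independent of $N$, times the number of
chains through $x$. Hence the limit of $\Psi/N^k$ is still $w$.
\end{proof}

Together with Theorem~\ref{thm_torus} this gives the toric counterpart of
the theorems of Karu and Stanley.

\begin{corollary}
The closed convex cone spanned by the polynomials $\Phi^{\circ}(\Omega)$,
where $\Omega$ ranges over the regular subdivisions of $T^n$, consists of
all non-negative homogeneous $\cd$-polynomials of degree $n+1$ with no
$\cv^{n+1}$ term.
\end{corollary}

The flag $f$-vector of a closed manifold is determined linearly by its
$\cd$-index and its Betti numbers. The last theorem therefore describes all
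linear inequalities between flag numbers and Betti numbers for the
manifolds it covers.

\begin{theorem}\label{thm_cone}
Let $n\geq 2$. Consider all regular subdivisions $\Omega$ of closed
connected $n$-manifolds with $\beta_i=0$ for $3\leq i\leq n-3$; this is no
restriction when $n\leq 5$. Let $\beta=(\beta_r)_{1\leq r\leq\min(2,n/2)}$,
and regard $L_w(m)$ as a linear form in $\beta$ by Poincar\'e duality. Then
the closed convex hull of the pairs $(\beta,\Phi(\Omega))$ is defined by
\[
  \beta\geq 0,\qquad[\cv^{n+1}]\Phi=1,\qquad
  [w]\Phi\geq L_w(m)\quad\text{for all }w\neq\cv^{n+1}.
\]
\end{theorem}
\begin{proof}
The conditions hold by Theorem~\ref{thm_main}. They define a simplicial
cone whose apex is attained by the butterfly sphere. This cone has one
extreme ray for each $w\neq\cv^{n+1}$, along which only $[w]\Phi$ grows. It
has one further ray for each $r$, along which $\beta_r$ grows and all the
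other inequalities are equalities. By Lemma~\ref{lem_rays} and
Theorem~\ref{thm_sharp}(i), each of these directions is a limit of
directions from the apex to points $(\beta,\Phi(\Omega))$ tending to
infinity. So the closed convex hull contains every extreme ray.
\end{proof}

\section{Concluding remarks}

Three questions remain.
\begin{itemize}
\item[(i)] Is Theorem~\ref{thm_main} asymptotically sharp for every
monomial and every Betti number, and does Theorem~\ref{thm_cone} hold
without the restriction on the middle Betti numbers? We have not proved
either statement. For $w=\cv\dv\cv\dv\cv$ and $S^3\times S^3$ the critical
types $(2,1)$ and $(1,2)$ are incomparable, so no admissible sequence
contains both.

\item[(ii)] What is the least value of $[w]\Phi^{\circ}$ on a fixed torus?
The constants in Theorem~\ref{thm_torus} are not always attained. On $T^2$
the theorem guarantees two vertices, whereas a regular subdivision needs
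three. A better bound may have to use the cup product.

\item[(iii)] Our negative examples contain bigons, while the coefficients
are non-negative when all cells are simplices~\cite{JSV}. Are they
non-negative for every closed connected manifold whose face poset is a
lattice? Only the monomials excluded by Theorem~\ref{thm_signs} need to be
considered.
\end{itemize}

\end{document}
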